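\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\card}[1]{\lvert #1\rvert}

\title{Simultaneous core partitions: words and pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

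\begin{document}

\begin{abstract}
Let $s,t\ge1$ be coprime. We give one short argument for four formulas for the
average size of an $(s,t)$-core: the two conjectured by Armstrong, for all cores
and for self-conjugate cores, and their two stabilizer-weighted versions,
conjectured by Fayers and proved by Wang. A word of length $s$ over $\ZZ/t\ZZ$
determines an $(s,t)$-core, whose size is a constant plus a sum over pairs of
letters. Fayers' weights count words, and the term attached to a pair of
independent uniform letters has mean zero. In both of Armstrong's averages, every
pair contributes $(t-1)/24$. We use no Ehrhart theory and no generating functions,
and we assume only the textbook facts about beta-sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition, with size
$\card\lambda=\sum_i\lambda_i$ and conjugate $\overline\lambda$. It is an
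\emph{$n$-core} if none of its hooks has length $n$. Write $\CC_n$ for the set of
$n$-cores and $\DD_n$ for the subset of self-conjugate ones. Throughout the paper,
$s$ and $t$ are coprime positive integers. The set $\CC_s\cap\CC_t$ of
\emph{$(s,t)$-cores} is then finite, by a theorem of Anderson \cite{Anderson}.

Armstrong conjectured the next two statements (see \cite{AHJ}). After special
cases by Stanley--Zanello \cite{SZ} and Aggarwal \cite{Aggarwal}, Johnson
\cite{Johnson} proved the first by Ehrhart theory. The second was proved by Chen,
Huang, and Wang \cite{CHW} through lattice path sums, and again by Johnson.
Johnson's method has since been carried over to affine Weyl groups \cite{TW,STW}.

\begin{theorem}[Johnson \cite{Johnson}]\label{THM:A}
The average of $\card\lambda$ over $\CC_s\cap\CC_t$ is
$\frac1{24}(s-1)(t-1)(s+t+1)$.
\end{theorem}

\begin{theorem}[Chen--Huang--Wang \cite{CHW}]\label{THM:Asc}
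The average of $\card\lambda$ over $\DD_s\cap\DD_t$ is
$\frac1{24}(s-1)(t-1)(s+t+1)$.
\end{theorem}

Fayers \cite{Fayers} conjectured weighted versions, which describe the $t$-core of
a random $s$-core. They involve a group $G_{s,t}$ acting on $\CC_s$ and a subgroup
$H_{s,t}$ acting on $\DD_s$; see Definition \ref{DEF:groups}. Both conjectures
were settled by V.~Y.~Wang \cite{Wang}, whose proof is the only earlier one we
know.

\begin{theorem}[Wang \cite{Wang}]\label{THM:F}
We have
\[
\frac{\sum_{\lambda\in\CC_s\cap\CC_t}\card\lambda/\card{\stab_{G_{s,t}}(\lambda)}}
     {\sum_{\lambda\in\CC_s\cap\CC_t}1/\card{\stab_{G_{s,t}}(\lambda)}}
=\frac{(s-1)(t^2-1)}{24}.
\]
\end{theorem}

\begin{theorem}[Wang \cite{Wang}]\label{THM:Fsc}
We have
\[
\frac{\sum_{\lambda\in\DD_s\cap\DD_t}\card\lambda/\card{\stab_{H_{s,t}}(\lambda)}}
     {\sum_{\lambda\in\DD_s\cap\DD_t}1/\card{\stab_{H_{s,t}}(\lambda)}}
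=\begin{cases}
\frac1{24}(s-1)(t^2-1)&\text{if $t$ is odd,}\\[2pt]
\frac1{24}(s-1)(t^2+2)&\text{if $t$ is even.}
\end{cases}
\]
\end{theorem}

Wang proves all four theorems in Johnson's coordinates $z_0,\dots,z_{t-1}$, which
are nonnegative integers with sum $s$. The size is written as a quadratic
polynomial in these coordinates, its monomials are sorted into types, and each
type is summed with a generating function. The self-conjugate theorems take a
further set of coordinates, separate coefficient computations for odd and even
$t$, and a table of nineteen sums.

We avoid these computations by reading the $z_j$ as the letter counts of a word
$x_1\cdots x_s$ over $\ZZ/t\ZZ$, and working with the letters. The size becomes
\[
\card\lambda=(s-1)\frac{t^2-1}{24}+\sum_{i\ne j}K(x_i-x_j),
\]
where $K$ is an even function with mean zero and $K(0)=(t^2-1)/24$. So only two
letters need to be considered at a time. Fayers' weights make the letters
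independent and uniform, and Theorem \ref{THM:F} is then immediate. In Theorem
\ref{THM:Fsc} the letters come in pairs $y,-y$, and parity enters because $2y$ is
not uniform when $t$ is even. Theorems \ref{THM:A} and \ref{THM:Asc} have the same
answer because in both of them every term of the sum has mean $K(0)/(t+1)$.

\begin{remark}[Relation to earlier work]\label{RMK:credit}
The encoding of cores by multisets, with conjugation acting by negation, is due to
Johnson \cite{Johnson}. Wang \cite{Wang} extended it to all $t$-cores, wrote down
the linear formula that we read as a sum of sawtooth vectors, and observed that
Fayers' stabilizer has order $\prod_jz_j!$. We prove what we need of these facts
directly. Closest in spirit is the work of Even-Zohar \cite{EZ}, who expressed the
size by counting subwords in Anderson's lattice path. His formula also gives
Theorem \ref{THM:A} quickly, and the formula above is a version of it (see Remark
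\ref{RMK:EZ}). His proof is an induction on lattice paths that starts from the
Olsson--Stanton theorem on the largest core \cite{OS}, and he does not treat
weighted or self-conjugate averages. Here the formula comes from expanding one
square. Our contribution is to use it, together with the reading of the weights as
numbers of words, to obtain all four averages.
\end{remark}

\subsection{Outline of paper}

Section \ref{SEC:background} recalls $s$-sets and Fayers' groups, with proofs.
Section \ref{SEC:inputs} encodes cores by words and derives the size formula.
Theorems \ref{THM:A} and \ref{THM:F} are proved in Section \ref{SEC:general}, and
Theorems \ref{THM:Asc} and \ref{THM:Fsc} in Section \ref{SEC:sc}. For
completeness, Section \ref{SEC:AL} recovers the remaining theorem of \cite{Wang},
which counts $(m,m+d,m+2d)$-cores. Section \ref{SEC:future} comments on higher
moments.

\section{Background: \texorpdfstring{$s$}{s}-sets and stabilizers}
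\label{SEC:background}

\subsection{Beta-sets and centered \texorpdfstring{$n$}{n}-sets}

The \emph{beta-set} of $\lambda$ is $B^\lambda=\{\lambda_i-i:i\ge1\}$. The only
results we quote are the following standard ones (see \cite[Section 2.7]{JK} and
\cite[Section I.1]{Macdonald}).
\begin{itemize}
\item[(B1)] A set of integers that is bounded above and contains all sufficiently
negative integers is a translate of $B^\lambda$ for exactly one partition
$\lambda$.
\item[(B2)] $\lambda$ is an $n$-core if and only if
$B^\lambda\subseteq B^\lambda+n$.
\item[(B3)] $b\in B^{\overline\lambda}$ if and only if $-1-b\notin B^\lambda$.
\end{itemize}
For an $n$-core $\lambda$, the \emph{$n$-set}
$\Sset_n(\lambda)=(B^\lambda+n)\setminus B^\lambda$ consists of the least integer
missing from $B^\lambda$ in each class modulo $n$. We center it by putting
\[
A_n(\lambda)=\Sset_n(\lambda)-\tfrac{n-1}2 .
\]
For real numbers, $a\equiv b\pmod n$ means $a-b\in n\ZZ$.

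\begin{lemma}[cf.\ \cite{GKS,F1}]\label{LEM:sets}
The map $\lambda\mapsto A_n(\lambda)$ is a bijection from $\CC_n$ to the sets of
$n$ real numbers with sum $0$ in which any two elements differ by an integer not
divisible by $n$. Moreover $A_n(\overline\lambda)=-A_n(\lambda)$, and
\begin{equation}\label{EQ:size}
\card\lambda=\frac1{2n}\sum_{a\in A_n(\lambda)}a^2-\frac{n^2-1}{24}.
\end{equation}
\end{lemma}

\begin{proof}
Given a function $g$, put $\Delta g(b)=g(b+n)-g(b)$. For large $N$, the sum of
$\Delta g$ over $B^\lambda\cap[-N,\infty)$ telescopes in each class modulo $n$.
Subtracting the same sum for the empty partition gives
\[
\sum_{a\in\Sset_n(\lambda)}g(a)-\sum_{a=0}^{n-1}g(a)
=\sum_{i\ge1}\bigl(\Delta g(\lambda_i-i)-\Delta g(-i)\bigr).
\]
For $g(a)=a-\frac{n-1}2$ this says that $A_n(\lambda)$ has sum $0$. For
$g(a)=(a-\frac{n-1}2)^2$ we have $\Delta g(b)=2nb+n$ and
$\sum_{a=0}^{n-1}g(a)=n(n^2-1)/12$, which gives \eqref{EQ:size}.

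If $S$ is a complete residue system modulo $n$, then (B1) and (B2), applied to
$\{a-kn:a\in S,\ k\ge1\}$, show that $S$ is a translate of $\Sset_n(\lambda)$ for
exactly one $n$-core $\lambda$. Exactly one real translate of $S$ has sum $0$, so
the map is a bijection. Finally, (B3) gives
$\Sset_n(\overline\lambda)=n-1-\Sset_n(\lambda)$.
\end{proof}

\subsection{Fayers' groups}

We use the same description of the groups as \cite{Wang}.

\begin{definition}\label{DEF:groups}
The group $G_{s,t}$ consists of the permutations $f$ of $\ZZ$ with
\[
f(m+s)=f(m)+s,\qquad f(m)\equiv m\pmod t,\qquad \sum_{i=0}^{s-1}(f(i)-i)=0,
\]
the first two conditions holding for all $m$. It acts on $\CC_s$ by
$\Sset_s(f\lambda)=f(\Sset_s(\lambda))$. The elements that also satisfy
$f(-1-m)=-1-f(m)$ for all $m$ form the subgroup $H_{s,t}$, which acts on $\DD_s$.
\end{definition}

\begin{lemma}[cf.\ \cite{Fayers}]\label{LEM:stab}
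For $\lambda\in\CC_s$, the group $\stab_{G_{s,t}}(\lambda)$ is isomorphic to the
group of permutations of $A_s(\lambda)$ that preserve classes modulo $t$. For
$\lambda\in\DD_s$, the subgroup $\stab_{H_{s,t}}(\lambda)$ corresponds to those
that also commute with negation.
\end{lemma}

\begin{proof}
Since $\Sset_s(\lambda)$ is a complete residue system modulo $s$, each of its
permutations extends uniquely to a permutation $f$ of $\ZZ$ with $f(m+s)=f(m)+s$.
The function $f(m)-m$ has period $s$ and sums to $0$ over $\Sset_s(\lambda)$. So
the third condition is automatic, and the second can be tested on
$\Sset_s(\lambda)$. The condition defining $H_{s,t}$ is equivalent to
$f(s-1-m)=s-1-f(m)$, and can also be tested there. After centering,
$m\mapsto s-1-m$ becomes negation.
\end{proof}

\section{Key inputs: words and pairs}\label{SEC:inputs}

\subsection{Cores as sums of sawtooth vectors}

Write $\ZZ_t=\ZZ/t\ZZ$, and let $[x]\in\{0,\dots,t-1\}$ represent $x\in\ZZ_t$. The
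\emph{sawtooth vectors} $\rho_x\in\mathbb R^{\ZZ_t}$, for $x\in\ZZ_t$, are the
cyclic shifts of the centered vector $(0,1,\dots,t-1)$:
\[
\rho_x(j)=[j-x]-\tfrac{t-1}2 .
\]
Directly from the definition,
\begin{equation}\label{EQ:saw}
\sum_j\rho_x(j)=\sum_x\rho_x(j)=0,\qquad
\rho_x(j-1)+1-\rho_x(j)=t\delta_{xj},\qquad
\rho_{-x}(j)=-\rho_x(-1-j).
\end{equation}

A \emph{listing} of a $t$-core $\lambda$ is a bijection
$v\colon\ZZ_t\to A_t(\lambda)$ such that $v(j)\equiv v(j-1)+s\pmod t$ for all $j$.
Since $s$ and $t$ are coprime, each $t$-core has exactly $t$ listings, one for
each choice of $v(0)$.

\begin{proposition}[cf.\ \cite{Johnson,Wang}]\label{PROP:listing}
The map $z\mapsto v_z=\sum_xz_x\rho_x$ is a bijection from the integer vectors
$(z_x)_{x\in\ZZ_t}$ with sum $s$ to the listings of $t$-cores. The core $\lambda$
listed by $v_z$ is an $s$-core if and only if all $z_j\ge0$. In that case exactly
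$z_j$ elements of $A_s(\lambda)$ are congruent to $v_z(j)-\frac{s+t}2$ modulo $t$.
\end{proposition}

\begin{proof}
By \eqref{EQ:saw}, the vector $v=v_z$ has sum $0$ and satisfies
\begin{equation}\label{EQ:step}
v(j-1)+s-v(j)=tz_j\qquad(j\in\ZZ_t).
\end{equation}
So it is a listing, by Lemma \ref{LEM:sets}, and it determines $z$. Conversely,
for any listing $v$, equation \eqref{EQ:step} defines integers $z_j$ with sum $s$.
Then $v-v_z$ is constant with sum $0$, so $v=v_z$.

The largest elements of $B^\lambda$ in the $t$ classes modulo $t$ are the numbers
$b_j=v(j)-\frac{t+1}2$. In the class of $b_j$, each of $B^\lambda$ and
$B^\lambda+s$ is a progression descending in steps of $t$. They start,
respectively, at
\begin{equation}\label{EQ:tops}
b_j\qquad\text{and}\qquad b_{j-1}+s=b_j+tz_j .
\end{equation}
Hence $B^\lambda\subseteq B^\lambda+s$ exactly when all $z_j\ge0$, and then
$\Sset_s(\lambda)$ has $z_j$ elements congruent to $b_j$. Now subtract
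$\frac{s-1}2$.
\end{proof}

From now on we regard a nonnegative $z$ as the multiplicity vector of a multiset
$M=\{x_1,\dots,x_s\}$ in $\ZZ_t$. We write $v_M=\rho_{x_1}+\dots+\rho_{x_s}$ for
the listing and $\lambda(M)$ for the core. By Proposition \ref{PROP:listing},
\emph{every $(s,t)$-core equals $\lambda(M)$ for exactly $t$ multisets $M$.}

\subsection{Size as a sum over pairs}

Using the standard inner product, define
\[
K(x)=\frac1{2t}\langle\rho_x,\rho_0\rangle,\qquad \kappa=K(0)=\frac{t^2-1}{24}.
\]
Cyclic shifts preserve the inner product, so
$\langle\rho_x,\rho_y\rangle=2tK(x-y)$. This and \eqref{EQ:saw} give
\begin{equation}\label{EQ:K}
K(-x)=K(x),\qquad\sum_{x\in\ZZ_t}K(x)=0 .
\end{equation}

\begin{proposition}[cf.\ \cite{EZ}]\label{PROP:pairs}
For $M=\{x_1,\dots,x_s\}$ we have
\begin{equation}\label{EQ:pairs}
\card{\lambda(M)}=(s-1)\kappa+\sum_{i\ne j}K(x_i-x_j),
\end{equation}
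where the sum is over the $s(s-1)$ ordered pairs of distinct indices.
\end{proposition}

\begin{proof}
By \eqref{EQ:size}, the size is
$\frac1{2t}\lVert\rho_{x_1}+\dots+\rho_{x_s}\rVert^2-\kappa$. Expand the square.
\end{proof}

\begin{example}
Let $(s,t)=(3,4)$. The values of $K$ at $0,1,2,3$ are
$\frac58,-\frac18,-\frac38,-\frac18$. The five cores come from $\{0,0,0\}$,
$\{0,1,3\}$, $\{0,2,2\}$, $\{1,1,2\}$, $\{2,3,3\}$, and \eqref{EQ:pairs} gives
their sizes as $5,0,1,2,2$.
\end{example}

\subsection{Two letters of a random multiset}

The unweighted averages need one more fact, familiar from P\'olya's urn.

\begin{lemma}\label{LEM:urn}
Choose uniformly a multiset of a given size from an $n$-element set $P$, and write
it in uniformly random order as $x_1,x_2,\dots$. Then each $x_i$ is uniform on
$P$. Given $x_i=a$, any other letter $x_j$ is uniform on the list of $n+1$ entries
formed by $P$ and an extra copy of $a$.
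\end{lemma}

\begin{proof}
Take $P=\{0,\dots,n-1\}$. The experiment amounts to arranging numbered stars and
$n-1$ identical bars in a uniformly random row, and letting $x_i$ count the bars
to the left of star $i$. Erasing all other stars leaves one of $n$ equally likely
rows, so $x_i$ is uniform. Erasing all stars except $i$ and $j$ leaves one of
$n(n+1)$ equally likely rows. Two of these give $(x_i,x_j)=(a,a)$, and one gives
$(a,b)$ for each $b\ne a$.
\end{proof}

\section{Proofs of the general theorems}\label{SEC:general}

\begin{proof}[Proof of Theorem \ref{THM:F}]
Choose $x_1,\dots,x_s$ independently and uniformly from $\ZZ_t$. A multiset $M$
with multiplicities $z_j$ comes from $s!/\prod_jz_j!$ words. By Lemma
\ref{LEM:stab} and Proposition \ref{PROP:listing},
$\prod_jz_j!=\card{\stab_{G_{s,t}}(\lambda(M))}$. Since each core comes from $t$
multisets, its probability is proportional to its weight. The weighted average is
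therefore $\EE\card{\lambda(M)}$. For $i\ne j$ the difference $x_i-x_j$ is
uniform, so $\EE K(x_i-x_j)=0$ by \eqref{EQ:K}. Thus \eqref{EQ:pairs} has mean
$(s-1)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:A}]
Choose $M$ uniformly, so that $\lambda(M)$ is a uniform $(s,t)$-core, and write
$M$ in random order. By Lemma \ref{LEM:urn}, for $i\ne j$ the difference $x_i-x_j$
is uniform on the list formed by $\ZZ_t$ and an extra $0$. By \eqref{EQ:K} only
the extra entry contributes, so $\EE K(x_i-x_j)=\kappa/(t+1)$. Thus
\eqref{EQ:pairs} has mean
\begin{equation}\label{EQ:mean}
(s-1)\kappa+\frac{s(s-1)\kappa}{t+1}=\frac{(s-1)(t-1)(s+t+1)}{24}.
\end{equation}
This is the stated value.
\end{proof}

\section{Self-conjugate analogs}\label{SEC:sc}

\subsection{Self-conjugate cores as words}

Put $r=\lfloor s/2\rfloor$. For $y\in\ZZ_t^r$, let $M_y$ be the multiset
$\{y_1,-y_1,\dots,y_r,-y_r\}$, with one further $0$ if $s$ is odd.

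\begin{proposition}\label{PROP:sc}
The map $M\mapsto\lambda(M)$ is a bijection from the multisets of the form $M_y$
to $\DD_s\cap\DD_t$. Each $\lambda\in\DD_s\cap\DD_t$ comes from exactly
$2^rr!/\card{\stab_{H_{s,t}}(\lambda)}$ words $y$.
\end{proposition}

\begin{proof}
For any $M=\{x_1,\dots,x_s\}$, the definition of $\rho_x$ gives
\begin{equation}\label{EQ:residue}
v_M(j)\equiv sj-\tfrac{s(t-1)}2-(x_1+\dots+x_s)\pmod t .
\end{equation}
The $t$ listings of a core have incongruent values $v(0)$, so exactly one of its
$t$ multisets has sum $0$. Also $\lambda(-M)=\overline{\lambda(M)}$, by the last
identity in \eqref{EQ:saw} and Lemma \ref{LEM:sets}. Hence a core is
self-conjugate exactly when its zero-sum multiset satisfies $M=-M$. Every $M_y$ is
such a multiset. Conversely, deleting pairs $\{x,-x\}$ from such a multiset leaves
at most one $0$ and, if $t$ is even, at most one $t/2$. The zero sum excludes
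$t/2$, so $M$ has the form $M_y$. This proves the first claim.

Now fix such an $M$, and put $\lambda=\lambda(M)$ and $c=-t(s+1)/2$. Label each
$a\in A_s(\lambda)$ by the residue $\ell(a)\in\ZZ_t$ with
$a\equiv c+s\ell(a)\pmod t$. By \eqref{EQ:residue} and Proposition
\ref{PROP:listing}, the multiset of labels is $M$. Since $2c\equiv0$, we have
$\ell(-a)=-\ell(a)$. If $s$ is odd, then $c\equiv0$ and $\ell(0)=0$. Writing
$A_s(\lambda)\setminus\{0\}=\{\pm a_1,\dots,\pm a_r\}$, we therefore have $M=M_y$
for $y=(\ell(a_1),\dots,\ell(a_r))$.

The group of $2^rr!$ signed permutations acts on $\ZZ_t^r$, and the orbit of $y$
is the set of words giving $M$. The stabilizer of $y$ corresponds to the
permutations of $A_s(\lambda)$ that commute with negation and preserve labels. By
Lemma \ref{LEM:stab} it is isomorphic to $\stab_{H_{s,t}}(\lambda)$, and the
orbit--stabilizer theorem gives the second claim.
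\end{proof}

\subsection{Proofs of the self-conjugate theorems}

For $M=M_y$, each difference in \eqref{EQ:pairs} has one of the forms $\pm y_k$,
$\pm2y_k$, or $\pm y_k\pm y_l$ with $k\ne l$. The second form occurs for exactly
$2r$ ordered pairs.

\begin{proof}[Proof of Theorem \ref{THM:Fsc}]
By Proposition \ref{PROP:sc}, the weighted average is $\EE\card{\lambda(M_y)}$ for
independent uniform $y_1,\dots,y_r\in\ZZ_t$. Differences of the first and third
forms are uniform and contribute $0$. So the average is
$(s-1)\kappa+2r\,\EE K(2u)$, where $u$ is uniform on $\ZZ_t$.

If $t$ is odd, then $2u$ is uniform and the last term vanishes. If $t$ is even,
then $2r=s-1$. In this case $[j-2u]$ is uniform on the residues with the parity of
$j$, so $\EE\rho_{2u}(j)$ is $-\frac12$ for even $j$ and $\frac12$ for odd $j$.
Therefore
\[
\EE K(2u)=\frac1{2t}\sum_{k=0}^{t/2-1}\frac{\rho_0(2k+1)-\rho_0(2k)}2=\frac18 ,
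\]
and the average is $(s-1)(\kappa+\frac18)=(s-1)(t^2+2)/24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Asc}]
The statement is symmetric in $s$ and $t$, so we may take $t$ odd. The multisets
$M_y$ correspond bijectively to the multisets of size $r$ in
$\{0,1,\dots,\frac{t-1}2\}$. Choose one of the latter uniformly, write it in
random order, and give its entries independent random signs, obtaining
$y_1,\dots,y_r$. By Proposition \ref{PROP:sc}, $\lambda(M_y)$ is uniform on
$\DD_s\cap\DD_t$.

By Lemma \ref{LEM:urn}, $y_k$ is uniform on the list formed by $\ZZ_t$ and an
extra $0$. So is $2y_k$, because $t$ is odd. Thus
\[
\EE K(y_k)=\EE K(2y_k)=\frac\kappa{t+1}.
\]
By the same lemma, given $y_k=a$, any other $y_l$ is uniform on the list formed by
$\ZZ_t$ and the extra entries $0,a,-a$. Again only the extra entries contribute,
so
\[
\EE K(y_k\pm y_l)=\frac{\EE K(y_k)+K(0)+\EE K(2y_k)}{t+3}=\frac\kappa{t+1}.
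\]
Since $K$ is even, every term of the sum in \eqref{EQ:pairs} has mean
$\kappa/(t+1)$. The average size is again \eqref{EQ:mean}.
\end{proof}

\section{Counting \texorpdfstring{$(m,m+d,m+2d)$}{(m,m+d,m+2d)}-cores}
\label{SEC:AL}

The following count was conjectured by Amdeberhan and Leven \cite{AL}. The
argument is Wang's ``symmetric proof'' in our notation, and we claim no
improvement here.

\begin{theorem}[Wang \cite{Wang}]
For coprime $m,d\ge1$,
\[
\card{\CC_m\cap\CC_{m+d}\cap\CC_{m+2d}}
=\frac1{m+d}\sum_{i=0}^{\lfloor m/2\rfloor}\binom{m+d}{i,\,i+d,\,m-2i}.
\]
\end{theorem}

\begin{proof}
Take $(s,t)=(d,m+d)$ in Proposition \ref{PROP:listing}. By (B2) and
\eqref{EQ:tops}, the $t$-core listed by $v_z$ is a $(t+s)$-core exactly when all
$z_j\ge-1$, and a $(t-s)$-core exactly when all $z_j\le1$. The sum counts the
vectors in $\{-1,0,1\}^t$ with sum $d$ by their number $i$ of entries $-1$, and
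each core has $t$ listings.
\end{proof}

\section{Further remarks and future work}\label{SEC:future}

\begin{remark}\label{RMK:EZ}
The proofs above never needed a closed form for $K$, but there is one. The vector
$\rho_x-\rho_0$ has $[x]$ entries equal to $t-[x]$, and its other entries equal
$-[x]$. Taking its squared norm gives $K(x)=\kappa-\frac14[x](t-[x])$. With
$d_{ij}=[x_i-x_j]$, formula \eqref{EQ:pairs} becomes
\[
\card{\lambda(M)}=\frac{(s^2-1)(t^2-1)}{24}-\frac12\sum_{i<j}d_{ij}(t-d_{ij}).
\]
Draw $M$ as $s$ stars and $t$ bars around a circle. The sum then counts the ways
to choose two stars and two bars that alternate, which is the statistic in
Even-Zohar's formula \cite{EZ}.
\end{remark}

\begin{remark}
Wang \cite{Wang} asks about higher moments. Under the weights of Theorem
\ref{THM:F}, the terms $K(x_i-x_j)$ with $i<j$ are pairwise independent and have
mean zero. By Remark \ref{RMK:EZ} and the usual power sums, the variance of the
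size is therefore
\[
4\binom s2\cdot\frac1t\sum_{x\in\ZZ_t}K(x)^2=\frac{s(s-1)(t^2-1)(t^2+11)}{1440}.
\]
\end{remark}

\begin{question}
Can the expected sizes for other affine Weyl groups, found in \cite{TW,STW} by
Ehrhart theory, also be obtained from a sum over pairs?
\end{question}

\end{document}
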